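\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\begin{document}

\title{Diffusive Memory and the Depinning of Burst Waves along Lines and Planes of Discrete Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bistable sources arranged on a line or a plane and coupled by diffusion through the surrounding space. We prove that the square-root law for the velocity of burst waves above the pinning threshold fails in these geometries, and we find the laws that replace it. At a distance $\epsilon$ from threshold, the velocity is asymptotic to $2\pi b\epsilon/\ln(1/\epsilon)$ for a line in two dimensions or a plane in three. For a line in three dimensions its logarithm is asymptotic to $-\pi/(b\epsilon)$. The coefficient $b$ is determined by the pinned front. Neither weak coupling nor a nondegenerate bifurcation is assumed.
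\end{abstract}
\maketitle

Waves relayed by localized sources, such as calcium waves in cells, advance in bursts and stop when the sources are too far apart~\cite{keener,dawson}. Mitkov, Kladko and Pearson (MKP)~\cite{mkp} described this transition for bistable point sources in a one-dimensional medium. They traced it to a saddle-node bifurcation and obtained the mean velocity $C\propto\sqrt\epsilon$, where $\epsilon$ is the distance from threshold. The same law has since been derived for lattices~\cite{kmb,cb} and proved, under nondegeneracy conditions, for weakly heterogeneous periodic media~\cite{dirr}. Other laws are known for discontinuous kinetics~\cite{fath}, convolution coupling~\cite{afss} and aperiodic media~\cite{st}. In these models the medium extends no farther than the sources do. Real channels, however, lie on membranes and filaments and release into a space of higher dimension. For such geometries, fronts have been constructed along a uniformly reactive wall~\cite{ccm}, and velocities have been computed for sources that switch on at a fixed concentration~\cite{dieterle}. To our knowledge, the depinning law has not been determined.

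In this Letter we determine it. We keep the $N$-dimensional model of MKP, but let the sources occupy only an $m$-dimensional square lattice of unit spacing. This leaves $k=N-m$ transverse directions. We treat a line in the plane and a plane in space ($k=1$), and a line in space ($k=2$). For $N\ge2$ the field of a point source is infinite at the source. We therefore take each source to be a well-mixed ball $B_i$ of radius $r<1/2$ and volume $|B|$, as in cell--bulk models~\cite{gouward}:
\begin{equation}
u_t=\beta\nabla^2u\ \ \text{outside the balls},\qquad u=u_i(t)\ \ \text{in }B_i,\qquad
|B|\,\dot u_i=\beta\oint_{\partial B_i}\partial_nu+f(u_i).
\label{model}
\end{equation}
The normal points out of the ball. For $N=m=1$ and $r\to0$ this is the equation studied by MKP. The wave travels along a lattice axis $x$, and $y\in\mathbb R^k$ is the transverse position. For the planar array we take $u$ to be 1-periodic in the remaining coordinate and work in one period. In every case the sources are then labelled by $i\in\mathbb Z$.

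The kinetics are {\it bistable}: $f$ is $C^2$, negative on $(0,u_0)\cup(1,\infty)$, positive on $(-\infty,0)\cup(u_0,1)$, and $f'(0),f'(1)<0$. The initial field lies in $[0,1]$ and tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, for each $y$. The solution stays in $[0,1]$, so we may assume that $f'$ is bounded. The {\it velocity} $C$ stands for either of the numbers
\[
\liminf_{t\to\infty}t^{-1}\min\{i:u_i(t)\le u_0\},\qquad
\limsup_{t\to\infty}t^{-1}\max\{i:u_i(t)\ge u_0\},
\]
and every estimate below holds for both. Rescaling time replaces $\beta$ by $1$ and $f$ by $f/\beta$. We use these units until the end, where we return to the cubic kinetics of MKP. The sign $\sim$ means that a ratio tends to one.

Stationary states solve a lattice equation, derived below,
\begin{equation}
\cN(U)\equiv\cL U+f(U)=0,\qquad (\cL U)_i=\sum_{j\ne0}J_j(U_{i+j}-U_i),
\label{static}
\end{equation}
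where the mutual capacitances $J_j=J_{-j}\ge0$ have a finite sum $\Gamma$. A {\it pinned front} is a nonincreasing solution with $U_{-\infty}=1$ and $U_{+\infty}=0$. A {\it barrier} is a sequence $W$ with limits $W_{-\infty}>1$ and $0<W_{+\infty}<u_0$ such that $\sup_i\cN(W)_i<0$. A barrier stops the wave and survives small changes of $f$. We call $f$ {\it blocked} if it has a barrier. We call it {\it critical} if it is not blocked but is a uniform limit on $[0,1]$ of blocked bistable functions. The critical functions thus form the depinning threshold.

Our main result is the following. Let $f_\epsilon(u)$ be a family of bistable functions, $C^2$ in $(\epsilon,u)$, with $f=f_0$ critical, and put $h=\partial_\epsilon f_\epsilon|_{\epsilon=0}$. Then $f$ has pinned fronts. At each of them the linearization $L=\cL+f'(U)$ has a unique positive null vector $\phi$ with $\sum_i\phi_i=1$. Define
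\begin{equation}
b(U)=\sum_i\phi_i\,h(U_i),\qquad b=\inf_U b(U).
\label{bdef}
\end{equation}
{\it If $b>0$, then as $\epsilon\to0^+$}
\begin{align}
C&\sim\frac{2\pi b\,\epsilon}{\ln(1/\epsilon)} &&(k=1),\label{law1}\\
\ln\frac1C&\sim\frac{\pi}{b\,\epsilon} &&(k=2).\label{law2}
\end{align}
{\it In Eq.~(\ref{law1}) the number of pinned fronts is assumed finite up to shifts. This is automatic if $f$ is analytic and $\int_0^1f\,du\neq0$. Without this assumption, all limit points of $C\ln(1/\epsilon)/(b\epsilon)$ lie in $[\pi,2\pi]$.}

Both laws say that $b\epsilon\sim\Delta(C)$, where
\begin{equation}
\Delta(c)=\frac{c\ln(1/c)}{2\pi}\quad(k=1),\qquad \Delta(c)=\frac{\pi}{\ln(1/c)}\quad(k=2).
\label{Delta}
\end{equation}
The mechanism is simple. After each burst the bulk keeps drawing reactant from the sources, and the next burst must wait until this loss has fallen below $b\epsilon$. A drag proportional to $c\ln(1/c)$ is familiar for uniformly moving line defects~\cite{ryskin}. Here it competes with pinning, and the motion is far from uniform. To prove the result we eliminate the bulk field, analyze the pinned states, and then enclose the wave between two trial solutions.

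The field can be eliminated exactly. Fix a large constant $M$ and put $g(u)=u+f(u)/M$. Among square-integrable functions that are constant on each ball, let $\cA$ be the self-adjoint operator of the quadratic form $\int|\nabla v|^2+M\sum_i|v_i|^2$. Truncating $v$ to $[0,1]$ does not increase this form. By the Beurling--Deny criterion, $e^{-t\cA}$ therefore preserves positivity and contracts every $L^p$ norm~\cite{davies}. With $\delta_i=\mathbf 1_{B_i}/|B|$, Eq.~(\ref{model}) reads $u_t+\cA u=M\sum_i\delta_i\,g(u_i)$. Put
\[
p_t(j)=\langle\delta_j,e^{-t\cA}\delta_0\rangle=p_t(-j)\ge0,
\]
and note that $\sum_jp_t(j)\le1/|B|$. Equations~(\ref{symbol}) and (\ref{Dasym}) below show that $Mp_t(j)\,dt$ has total mass one. We regard it as the law of the jump $X$ and the waiting time $\tau$ of a continuous-time random walk~\cite{mw}. Duhamel's formula becomes
\begin{equation}
u_i(t)=\E\big[g\big(u_{i+X}(t-\tau)\big);\ \tau\le t\big]+\langle e^{-t\cA}\delta_i,u(0)\rangle .
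\label{volterra}
\end{equation}
Since $u\equiv1$ is a solution, the last term lies between $0$ and $\Pb(\tau>t)$.

The kernel is found by Floquet decomposition. For $|\theta|\le\pi$ and $s\ge0$, let $\cD(\theta,s)$ be the infimum of $\int(|\nabla v|^2+s|v|^2)$ over the cell $|x|\le1/2$, among functions with $v=1$ on $B_0$ and $v(x+1)=e^{\mathrm i\theta}v(x)$. On functions with this quasi-periodicity $\cA\ge\theta^2$. The spectral theorem and the variational formula for the resolvent give
\begin{equation}
\sum_je^{-\mathrm i\theta j}p_t(j)=\int_{\theta^2}^\infty e^{-\lambda t}\,dE_\theta(\lambda),\qquad
\E\,e^{-\mathrm i\theta X-s\tau}=\frac{M}{M+\cD(\theta,s)},
\label{symbol}
\end{equation}
where $dE_\theta$ is a positive measure. As $\kappa=\theta^2+s\to0$,
\begin{equation}
\cD\sim2\sqrt\kappa\ \ \text{and}\ \ \partial_s\cD\sim\frac1{\sqrt\kappa}\quad(k=1),\qquad
\cD\sim\frac{4\pi}{\ln(1/\kappa)}\quad(k=2).
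\label{Dasym}
\end{equation}

To see this, let $\psi(y)$ equal $1$ for $|y|\le1$ and be the decaying solution of $\nabla^2\psi=\kappa\psi$ outside. It is an exponential for $k=1$ and a Bessel function for $k=2$. Its exterior energy $\cD_0=\int_{|y|>1}(|\nabla\psi|^2+\kappa\psi^2)$ has the asymptotics claimed for $\cD$. Choose a smooth periodic function $\chi$, supported in $|y|<1$ and equal to $x$ on $B_0$. The trial function $e^{\mathrm i\theta(x-\chi)}\psi$ gives $\cD\le\cD_0+O(\kappa)$.

For the reverse inequality, let $v$ be the minimizer. Its energy tends to zero, so $v\to1$ in $H^1(|y|<1)$ by the Poincar\'e inequality. The average of $e^{-\mathrm i\theta x}v$ over the periodic coordinates depends only on $|y|$, by uniqueness of $v$. For $|y|\ge1$ it equals $\alpha\psi$, and $\alpha\to1$ by the trace inequality. Hence $\cD\ge|\alpha|^2\cD_0$. The other Fourier modes have wave numbers at least $\pi$, so they contribute at most $\cD/\pi^2$ to $\|v\|^2$. For $k=1$ this gives $\partial_s\cD=\|v\|^2=|\alpha|^2\kappa^{-1/2}+O(1)$, which completes the proof of (\ref{Dasym}). Away from $\kappa=0$, the derivative $\partial_s\cD\le\cD/\kappa$ is bounded for $s\le1$.

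Equation~(\ref{static}) now follows. Write $(KW)_i=\E\,W_{i+X}$. The symbol of $M(K-1)$ tends uniformly to $-\cD(\theta,0)$ as $M\to\infty$. This continuous function therefore has Fourier coefficients $J_j\ge0$ for $j\ne0$, and they are summable by Fej\'er's theorem. Thus $\cD(\theta,0)=\sum_jJ_j(1-\cos j\theta)$ and $K=M(M-\cL)^{-1}$. Because $\cD(\theta,0)>0$ for $\theta\neq0$, the coupling is irreducible and all entries of $K$ are positive. We take $M\ge\Gamma+2\sup|f_\epsilon'|$. Then $1/2\le g'\le3/2$, and the map $W\mapsto W+\cN(W)/M$ preserves order. Direct substitution gives
\begin{equation}
M\,[Kg(W)-W]=K\cN(W),\qquad \cN\big(Kg(W)\big)=M\,\big[g\big(Kg(W)\big)-g(W)\big].
\label{ident}
\end{equation}
In particular, the stationary equation $U=Kg(U)$ is equivalent to (\ref{static}).

The memory of the bulk is carried by
\[
Q_t(j)=M\,\Pb(X=j,\ \tau>t),\qquad q(t)=\sum_jQ_t(j),\qquad H(t)=\int_0^tQ_{t'}(0)\,dt'.
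\]
By (\ref{symbol}), the Laplace transform of $q$ is asymptotic to $\cD(0,s)/s$ as $s\to0$. For $k=1$, the transform of $Q_t(0)$ is
\[
\frac1{2\pi s}\int_0^sds'\int_{-\pi}^{\pi}\frac{M^2\,\partial_s\cD(\theta,s')}{[M+\cD(\theta,s')]^2}\,d\theta\sim\frac{\ln(1/s)}{2\pi}.
\]
Karamata's Tauberian theorem~\cite{feller}, together with the monotonicity of $q$, gives as $t\to\infty$
\begin{equation}
q(t)\sim\frac2{\sqrt{\pi t}}\ \ \text{and}\ \ H(t)\sim\frac{\ln t}{2\pi}\quad(k=1),\qquad
q(t)\sim\frac{4\pi}{\ln t}\quad(k=2).
\label{tails}
\end{equation}
The Fourier transform of $Q_t$ is $\hat Q_t(\theta)=M^2\int\lambda^{-1}e^{-\lambda t}dE_\theta(\lambda)$. Hence $0\le\hat Q_t(\theta)\le e^{-\theta^2t/2}q(t/2)$, and Fourier inversion yields
\begin{equation}
Q_t(0)=O\big(t^{-1/2}q(t/2)\big),\qquad 0\le Q_t(0)-Q_t(j)=O\big(j^2t^{-3/2}q(t/2)\big).
\label{Qbounds}
\end{equation}
We also need a Gaffney-type estimate. Let $\omega(x)$ be bounded and constant across each ball, with $|\omega'|\le1$. Differentiating $\|e^{\alpha\omega}e^{-t\cA}v\|^2$ in time shows that $\|e^{\alpha\omega}e^{-t\cA}e^{-\alpha\omega}\|\le e^{\alpha^2t}$. Optimizing over $\omega$ and $\alpha$ gives
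\begin{equation}
p_t(j)\le|B|^{-1}\exp[-(1-2r)^2j^2/4t].
\label{gaffney}
\end{equation}

We turn to the pinned states. Three elementary facts will be used repeatedly.

(A) {\it If $W$ has limits $W_{-\infty}\ge1$ and $0\le W_{+\infty}<u_0$, and $\cN(W)\le0$ is not identically zero, then $f$ is blocked.} By (\ref{ident}), $W'=Kg(W)$ has $\cN(W')<0$ at every site, and its limits obey the same inequalities. At each limit either $f<0$, or $f=0$ and $f'<0$. So $W'+\eta$ is a barrier for small $\eta>0$.

(B) {\it If $f$ is blocked, there is a nonincreasing $W$ with $\cN(W)\le0$, $W_{-\infty}=1$ and $0<W_{+\infty}<u_0$.} A barrier $W'$ has a positive infimum, since $\cN(W')\ge0$ at a nonpositive minimum. The inequality $\cN\le0$ passes to infima, so $W_i=\min(1,\inf_{j\le i}W'_j)$ has the stated properties.

(C) {\it A bounded monotone sequence with $\cL W\le0$ is constant.} Indeed $W\ge K^nW$ for all $n$. The $n$-step distribution is symmetric and its largest entry tends to zero, so $(K^nW)_i\to(W_{-\infty}+W_{+\infty})/2$. The two limits of $W$ must therefore agree.

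A critical $f$ has a pinned front. Take the sequences (B) for blocked functions tending to $f$, and shift them so that they cross a fixed level in $(u_0,1)$ between sites $0$ and $1$. A subsequence converges pointwise to some $U$ with $\cN(U)\le0$. Then $f(U_{\pm\infty})\le0$, so $U_{-\infty}=1$ and $U_{+\infty}\le u_0$. Equality would imply $f(U)\ge0$ and $\cL U\le0$, contrary to (C). Now (A) forces $\cN(U)=0$, whence $U_{+\infty}=0$. Let $S$ be the shift, $(SU)_i=U_{i-1}$. From $U=Kg(U)$ we see that every pinned front satisfies $0<U<SU<1$ at all sites.

Every pinned front of a critical $f$ is marginally stable, as is known for local lattices~\cite{cb,hmp}. Outside a finite set of sites, $f'(U_i)$ is negative and bounded away from zero. Hence $L$ is a finite-rank perturbation of an operator that is inverted by the same Neumann series on $\ell^1$, on $\ell^2$, and on the space $c_0$ of sequences tending to zero. On $\ell^2$ its essential spectrum is strictly negative. Let $\lambda_0$ be the top of the spectrum. If $\lambda_0>0$, it has a positive eigenvector $e$, and $\cN(U-\eta e)<0$ for small $\eta>0$. If $\lambda_0<0$, let $e$ be the image of a unit coordinate vector under the positive operator $(\lambda_0/2-L)^{-1}$. Then $e>0$ and $Le\le\lambda_0e/2$, so $\cN(U+\eta e)<0$. Both cases contradict (A). Thus $\lambda_0=0$, and by the Perron--Frobenius theorem it is a simple eigenvalue with a positive eigenvector $\phi$. This vector is the image of a finitely supported sequence under the Neumann series, so $\phi\in\ell^1$.

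The null vector provides a {\it corrector}. For any real $a\neq0$ and any $\eta>0$, there are a number $R$ and a sequence $z$ such that
\begin{equation}
|(Lz)_i+h(U_i)-b(U)|\le\eta\quad(|i|\le R),\qquad |(Lz)_i+h(U_i)-a|\le\eta\quad(|i|>R).
\label{corr}
\end{equation}
The sequence $z$ is constant near each end, where it has the sign of $-a$. To construct it, let $Y_i=a$ for $|i|>R$ and $Y_i=b'$ otherwise, with $b'$ fixed by $\sum_i\phi_iY_i=b(U)$. Then $b'\to b(U)$ as $R\to\infty$. Let $z^\infty$ equal $a/f'(1)$ for $i\le0$ and $a/f'(0)$ for $i>0$. Since $h(0)=h(1)=0$, the sequence $Y-h(U)-Lz^\infty$ lies in $c_0$, and it is orthogonal to $\phi$. By the Fredholm alternative it equals $Lz^0$ for some $z^0\in c_0$. We add a sufficiently long finite truncation of $z^0$ to $z^\infty$.

For analytic critical $f$ with $\int_0^1f\ne0$, the pinned fronts are finite in number up to shifts. Consider all solutions of (\ref{static}) with limits $1$ and $0$. The minimum of two of them has $\cN\le0$, so by (A) it is a solution. Ordered solutions that touch must coincide, because $K$ is positive. Hence any two solutions are ordered. In particular each is monotone and lies between two consecutive shifts of a fixed one, $U$. The map $U'\mapsto\mu=\sum_i(U'_i-U_i)$ is therefore an $\ell^1$ isometry of the solution set onto a closed 1-periodic subset of $\mathbb R$.

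Near each solution, Lyapunov--Schmidt reduction in $\ell^1$ identifies this subset with the zeros of one analytic function on an arc tangent to $\phi$. Since $\sum_i\phi_i\neq0$, $\mu$ is a coordinate on the arc. Each point of the subset is thus isolated or interior, so the subset is discrete or all of $\mathbb R$. In the second case the fronts are $\varphi(i-\mu)$ for a monotone Lipschitz function $\varphi$. Multiply $\cL\varphi+f(\varphi)=0$ by $\varphi'$ and integrate. The coupling term vanishes, because $\cL$ is symmetric and commutes with differentiation. We obtain $\int_0^1f=0$, which was excluded.

Next we construct the path that the front follows during a burst. It is a family $V(\xi)$, $\xi\in\mathbb R$, nondecreasing in $\xi$, such that
\begin{equation}
V(0)=U,\qquad V(\xi+1)=SV(\xi),\qquad \cN(V(\xi))\ge0,\qquad
\sum_i\big[g(V_i(\xi'))-g(V_i(\xi))\big]=\xi'-\xi .
\label{path}
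\end{equation}
We use a monotone iteration in the spirit of Dancer and Hess~\cite{dh}. For $\eta>0$, put $V^0=U$ and
\[
V^{n+1}=\min\big(V^n+[\cN(V^n)+\eta]/M,\ SU\big).
\]
The iterates increase. By order preservation, $\cN\ge-\eta$ on the segment from $V^n$ to $V^{n+1}$. At each site the limit either has $\cN=-\eta$, or touches $SU$ from below and has $\cN\le0$. By (A) the first alternative never occurs, so the limit is $SU$.

Parametrize the resulting polygon by $\xi=\sum_i[g(V_i)-g(U_i)]\in[0,1]$. It is 2-Lipschitz in $\ell^1$ and stays in the order interval $[U,SU]$, which is compact in $\ell^1$. Letting $\eta\to0$ along a subsequence and extending by shifts gives (\ref{path}). Denote by $Z$ the closed periodic set where $\cN(V(\xi))=0$. For $\xi\in Z$, $V(\xi)$ is a pinned front. For all other $\xi$, $K\cN(V(\xi))>0$ at every site.

We can now study the motion above threshold. The symbols $\cN_\epsilon$ and $g_\epsilon$ refer to $f_\epsilon$. For a bounded trial function $v_i(t)$, defined for all real $t$, introduce the residual
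\begin{equation}
\cR_i(t)=M\big\{\E\,g_\epsilon\big(v_{i+X}(t-\tau)\big)-v_i(t)\big\}
=\big[K\cN_\epsilon(v(t))\big]_i-\Lambda_i[g_\epsilon(v)](t).
\label{resid}
\end{equation}
The first term is static. The second is the {\it drag}
\[
\Lambda_i[w](t)=M\,\E\big[w_{i+X}(t)-w_{i+X}(t-\tau)\big].
\]

Trial functions obey a comparison principle. {\it Suppose that $\sup\cR<0$ and $\inf v>0$, and that $v_i\ge1$ for all sufficiently negative $i$, uniformly on bounded time intervals. Then a shift of $v$ stays above $u$ for all $t\ge0$. Likewise, a shift of $v$ stays below $u$ if $\inf\cR>0$, $\sup v<1$, and $v_i\le0$ for all large $i$.} We prove the first statement; the second is symmetric. The initial field in (\ref{volterra}) and the negative times in (\ref{resid}) contribute $O(\Pb(\tau>t))$. After some time $t_0$, these contributions are smaller than $|\sup\cR|/M$. On $[0,t_0]$ we have $u_i\to0$ uniformly as $i\to+\infty$, because the Picard iterates of (\ref{volterra}) have this property and converge uniformly. So a shift of $v$ lies above $u$ on $[0,t_0]$. For this shift, $D(t)=\sup_i(u_i-v_i)^+$ satisfies $D(t)\le(3M/2|B|)\int_0^tD$ for all $t$, and $D=0$ by Gronwall's inequality. A barrier is a time-independent trial function of this kind, which is why it stops the wave.

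The drag is estimated for two kinds of motion, each with period $T=1/c\to\infty$. ``Near the front'' will mean uniformly for $|i-ct|\le R$, with $R$ arbitrary but fixed. The first motion is a staircase, $w_i(t)=W_{i-\lfloor ct\rfloor}$. Here $W$ is nonincreasing and converges uniformly, as $c\to0$, to a sequence with limits $1$ and $0$. We claim that
\begin{equation}
\Lambda_i\ge0\ \ \text{everywhere},\qquad \Lambda_i\ge[1-o(1)]\,\Delta(c)\ \ \text{near the front}.
\label{draglow}
\end{equation}
The first inequality is clear. For the second, we may take $0\le t<T$ and $|i|\le R+1$.

Let $k=1$ and put $d_l=W_{l-1}-W_l\geq0$. The $n$th most recent jump has age less than $nT$ and raises $w_j$ by $d_{j+n}$. Therefore
\[
\Lambda_i(t)\ge\sum_ld_l\sum_{1\le n\le T}Q_{nT}(l-n-i).
\]
For bounded $l$, Eq.~(\ref{Qbounds}) gives $Q_{nT}(l-n-i)=Q_{nT}(0)+O(T^{-2})$. Since $Q_t(0)$ decreases in $t$, the inner sum is at least $c[H(T^2)-H(T)]-O(c)$. By (\ref{tails}) this is asymptotic to $\Delta(c)$. A bounded range of $l$ carries a total weight $\sum d_l$ as close to one as we wish, and (\ref{draglow}) follows.

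Let $k=2$ and put $t_2=T^2\ln^2T$. We have $\Lambda_i(t)=M\,\E[W_{i+X}-W_{i+X+n}]$, where $n=-\lfloor c(t-\tau)\rfloor\ge\max(0,c\tau-1)$. Given $\eta>0$, choose $l$ large. The bracket then exceeds $1-\eta$ on the event $\{\tau>t_2,\ -c\tau/2<X<-l\}$. By the symmetry of $X$, $M$ times the probability of this event is at least
\[
\tfrac12q(t_2)-(l+1)\,Q_{t_2}(0)-M\,\Pb(\tau>t_2,\ |X|\ge c\tau/2).
\]
The first term is asymptotic to $\Delta(c)$. The other two are $O(1/T)$ by (\ref{Qbounds}) and (\ref{gaffney}). This proves (\ref{draglow}).

The second motion follows the path (\ref{path}): $w(t)=g(V(\sigma(ct)))$. The schedule $\sigma$ is a fixed increasing $C^1$ function with $\sigma(\zeta+1)=\sigma(\zeta)+1$. Then $0\le w\le1$, $\dot w_j\ge0$ and $\sum_j\dot w_j=c\sigma'(ct)$. We separate the waiting times that exceed a cutoff $t_1$ and use $Q_t(j)\le Q_t(0)$ to obtain
\begin{equation}
\Lambda_i(t)\le c\int_0^{t_1}Q_{t'}(0)\,\sigma'(ct-ct')\,dt'+\sum_jQ_{t_1}(j)\,w_{i+j}(t).
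\label{split}
\end{equation}

For $k=1$ take $t_1=T^2$, so that the last term is at most $q(T^2)=O(c)$. The range $t'<\eta T$ contributes at most $c[\sigma'(ct)+\eta']H(\eta T)$, where $\eta'\to0$ with $\eta$. The range $\eta T<t'<2T$ contributes $O(c)[H(2T)-H(\eta T)]=o(c\ln T)$. Each later period $[nT,(n+1)T]$ contributes at most $Q_{nT}(0)$, and these terms add up to at most $c[H(T^2)-H(T)]$. Thus, uniformly in $i$ and $t$,
\begin{equation}
\Lambda_i(t)\le[1+\sigma'(ct)+o(1)]\,\Delta(c)\qquad(k=1).
\label{dragup1}
\end{equation}
Earlier bursts supply the term $1$, and the present motion supplies $\sigma'$. A front that comes to rest therefore feels only half of the drag bound for uniform motion.

For $k=2$ take $\sigma(\zeta)=\zeta$ and $t_1=T^2/\ln^4T$. The integral term in (\ref{split}) is $O(c\sqrt{t_1})=O(\ln^{-2}T)$. The sum is at most $q(t_1)\sim2\Delta(c)$. Near the front we have $w_{i+j}\le\eta$ for $j>l$, with $l$ independent of $c$. By symmetry the sum is then at most $(\frac12+\eta)q(t_1)+(l+1)Q_{t_1}(0)$. Hence
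\begin{equation}
\Lambda_i\le[2+o(1)]\,\Delta(c)\ \ \text{everywhere},\qquad
\Lambda_i\le[1+o(1)]\,\Delta(c)\ \ \text{near the front}\qquad(k=2).
\label{dragup2}
\end{equation}

The staircase bounds the velocity from above. Take any pinned front $U$, and its corrector (\ref{corr}) with $a=-1$ and $\eta<1/4$. Define $c$ by $\Delta(c)=[b(U)+3\eta]\epsilon$ and set
\[
v_i(t)=(U+\epsilon z)_{i-\lfloor ct\rfloor}.
\]
Since $U$ is strictly decreasing and $z$ is constant near each end, $U+\epsilon z$ is decreasing for small $\epsilon$. Its limits exceed $1$ and $0$, respectively. The static term in (\ref{resid}) is a shift of $\epsilon K[Lz+h(U)]+O(\epsilon^2)$. It is at most $[b(U)+2\eta]\epsilon$ everywhere, and at most $-\epsilon/2$ beyond a fixed distance from the front. With (\ref{draglow}) this gives $\sup\cR<0$, so $C\le c$. As $U$ and $\eta$ are arbitrary,
\begin{equation}
C\le\Delta^{-1}\big([b+o(1)]\,\epsilon\big).
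\label{upper}
\end{equation}

Motion along the path bounds the velocity from below. Fix $0<b_1<b$ and define $c$ by $\Delta(c)=b_1\epsilon$. For $k=2$ put $\sigma(\zeta)=\zeta$ and $\rho(\zeta)=b_1$. For $k=1$ put $\rho=b_1(1+\sigma')$. If $Z$ is finite modulo one, we choose the schedule so that $\sigma'=0$ whenever $\sigma\in Z$. Otherwise we take $\sigma(\zeta)=\zeta$ and require $b_1<b/2$. In every case
\[
\rho(\zeta)<b\quad\text{whenever}\quad\sigma(\zeta)\in Z .
\]
By (\ref{dragup1}) and (\ref{dragup2}), the drag of $g(V(\sigma(ct)))$ is at most $[\rho(ct)+o(1)]\epsilon$ near the front. It is at most $\rho_1\epsilon$ everywhere, for a constant $\rho_1>\max\rho$.

We must supply a static force that exceeds this drag. With $V=V(\sigma(\zeta))$, a sequence $z$ and a number $G\ge0$, put
\[
\cF=K\big[G\,\cN(V)+\cL z+f'(V)z+h(V)\big].
\]
For each $\zeta$ we can choose $G$ and $z$, the latter constant and negative near each end, so that
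\[
\inf_i\cF_i>\rho(\zeta),\qquad\liminf_{|i|\to\infty}\cF_i>\rho_1 .
\]
If $\sigma(\zeta)\in Z$, use the corrector (\ref{corr}) with $a>\rho_1$ and small $\eta$. If not, a large negative constant $z$ gives the second inequality. Only finitely many sites can then violate the first. Since $K\cN(V)>0$ at each of them, a large $G$ removes the violation.

These inequalities persist for nearby $\zeta$, and $\cF$ is affine in $z$ and nondecreasing in $G$. A periodic partition of unity therefore gives constants $G,R,\eta>0$ and a family $z(\zeta)$, continuous in the supremum norm, with $z(\zeta+1)=Sz(\zeta)$ and
\begin{equation}
\cF_i\ge\rho(\zeta)+\eta\ \ \text{for all }i,\qquad
\cF_i\ge\rho_1+\eta\ \ \text{and}\ \ z_i(\zeta)\le-\eta\ \ \text{for }|i-\zeta|>R.
\label{force}
\end{equation}
Now set
\[
v(t)=V(\sigma(ct))+\epsilon z(ct).
\]
For $\epsilon<1/G$, the static term in (\ref{resid}) is at least $\epsilon\cF-O(\epsilon^2)$. Also $g_\epsilon(v)=g(V)+\epsilon w^{(1)}(ct)+O(\epsilon^2)$, where $w^{(1)}=g'(V)z+h(V)/M$ is bounded and uniformly continuous in $\zeta$. The drag of $w^{(1)}(ct)$ tends to zero uniformly as $c\to0$, by dominated convergence in $\tau$. So (\ref{force}) gives $\cR\ge\eta\epsilon/2$ for small $\epsilon$. Moreover $\sup v<1$, and $v_i\le0$ far ahead of the front. The comparison principle yields $C\ge c$. We let $b_1\to b$, or $b_1\to b/2$ when $k=1$ and $Z$ is infinite modulo one. Together with (\ref{upper}), this proves Eqs.~(\ref{law1}) and (\ref{law2}) and the bounds stated after them.

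Finally, we restore $\beta$ and the original time unit, and take the kinetics of MKP, $f=u(1-u)(u-u_0)$ with $\gamma=1/2-u_0\in(0,1/2)$. Let $\beta_c(\gamma)$ be the infimum of the values of $\beta$ for which $f/\beta$ is not blocked. It is positive, since a step from $3/2$ to $u_0/2$ is a barrier for small $\beta$.

It is also finite. Otherwise (B) gives monotone sequences with $\beta\cL W+f(W)\le0$ for arbitrarily large $\beta$. Their largest increments tend to zero as $\beta\to\infty$, for otherwise a limit of shifted sequences would contradict (C). Multiply the inequality by $(W_{i-1}-W_{i+1})/2\ge0$ and sum over $i$. The coupling term vanishes by antisymmetry. What remains is a trapezoidal sum for $\int_{W_{+\infty}}^1f\ge\gamma/6$, which is positive for large $\beta$. This is a contradiction.

Thus $f/\beta_c$ is critical, and it has finitely many pinned fronts up to shifts. If the threshold is crossed by increasing $\gamma$, then $h=u(1-u)/\beta_c$ and $b>0$, so our laws apply at every $\gamma$. If it is crossed by increasing $\beta$, as in MKP, then $h=-f/\beta_c^2$. Put $b_*=\min_U[-\sum_i\phi_if(U_i)]$. Whenever $b_*>0$, we obtain as $\beta\to\beta_c^+$
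\begin{equation}
C\sim\frac{2\pi b_*}{\beta_c}\,\frac{\beta-\beta_c}{|\ln(\beta-\beta_c)|}\quad(k=1),\qquad
\ln\frac1C\sim\frac{\pi\beta_c^2}{b_*\,(\beta-\beta_c)}\quad(k=2).
\label{cubic}
\end{equation}

The condition $b_*>0$ holds for almost every $\gamma$. Lowering $\gamma$ lowers $f$ on $[0,1]$, so by (A) and (B) it preserves blocking. Hence $\beta_c(\gamma)$ is nonincreasing and has a finite derivative almost everywhere. Suppose that some pinned front has $\sum_i\phi_if(U_i)\ge0$. Then $b(U)<0$ for each of the families $(\beta_c+l\epsilon,\gamma-\epsilon)$ with $0\le l\le l_0$, where $l_0$ is arbitrary. Take correctors with $a=-1$ for $l=0$ and $l=l_0$, and interpolate linearly between them. For small $\epsilon$, the sequences $U+\epsilon z$ are barriers for all these $l$ simultaneously. So $\beta_c(\gamma-\epsilon)\ge\beta_c(\gamma)+l_0\epsilon$. As $l_0$ is arbitrary, $\beta_c$ has no finite derivative at this $\gamma$.

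In summary, the depinning law of burst waves depends on the number of directions in which the reactant can leave the array. One transverse direction changes the exponent from $1/2$ to $1$, with a logarithmic correction. Two produce an essential singularity. The shape of the sources' kinetics and their radius enter only through the threshold and the coefficient $b$. MKP stressed the importance of the field between the sources, and here it decides the law. The lattice model $\dot u=\cN(u)$ has exactly the same stationary states and bifurcations as Eq.~(\ref{model}), but it contains none of the drag responsible for (\ref{law1}) and (\ref{law2}). Our estimates are of leading order, and for $k=2$ they determine $\ln C$ rather than $C$. They also concern an unbounded bulk without absorption. A finite cell or an uptake mechanism cuts off the memory, and we expect a crossover to the square-root law sufficiently close to threshold. The form of this crossover, and its counterpart in nonvariational models of calcium release, remain to be found.

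\end{document}
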